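\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\wU}{\widetilde{U}}
\newcommand{\wX}{\widetilde{X}}

\title[Varieties with nef tangent sheaf]
{Projective varieties with nef tangent sheaf\\ -- the Campana--Peternell problem\\ for varieties singular along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Campana--Peternell problem for singular normal projective varieties whose singular locus has dimension at most one, with no restriction on the type of the singularities.
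If such a variety has nef tangent sheaf, then either it is spherical with homogeneous regular locus, or it is a bundle of cones over an elliptic curve.
As an application, we classify all rationally connected normal threefolds with nef tangent sheaf.
Their tangent sheaves are globally generated, and the singular ones are toric apart from one infinite series of weighted hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mori \cite{Mor79} characterized projective space by the ampleness of its tangent bundle.
Campana and Peternell \cite{CP91} conjectured that a Fano manifold with nef tangent bundle is a flag variety, and proved this for threefolds.
By \cite{DPS94}, one may equally assume that the manifold is rationally connected.
Recent preprints prove the conjecture in dimension six \cite{OAI26} and in all dimensions \cite{Hom26}.

Nefness makes sense for any coherent sheaf, so the conjecture has a singular form:
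\emph{if a rationally connected normal projective variety has nef tangent sheaf, is its regular locus homogeneous?}
Stronger positivity leaves no room for singularities.
Indeed, the variety is a projective space if its tangent sheaf is ample \cite{Sie18} or strictly nef \cite[Section 7]{IMZ23}.
In the nef case, \cite[Section 7]{IMZ23} lists the possible surfaces.
In higher dimension, the structure theorems of \cite{IMZ23, MZ26} for klt varieties give a rationally connected fibration over an abelian variety, but they do not describe its fibers.

We answer the question when the singular locus has dimension at most one.
This covers all normal threefolds.
The case of a larger singular locus is not settled here.

\begin{thm}\label{thm-main}
Let $X$ be a singular normal projective variety with nef tangent sheaf and $\dim X_{\sing}\le 1$.
Then one of the following holds.
\begin{enumerate}
\item[$(1)$] $X$ is spherical, and $\Aut^0(X)$ acts transitively on $X_{\reg}$.
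\item[$(2)$] $X$ is an analytic fiber bundle over an elliptic curve, and its fiber is a cone over a flag variety.
\end{enumerate}
\end{thm}

We do not assume that $X$ is klt, or even that $K_X$ is $\mathbb{Q}$-Cartier.
The proof also determines the regular locus.

\begin{thm}\label{thm-list}
In case $(1)$ of Theorem \ref{thm-main}, the variety $X_{\reg}$ is one of the following bundles over a flag variety $B$.
\begin{enumerate}
\item[$(A)$] $\Tot(L)$, where $L$ is a globally generated line bundle.
\item[$(B)$] $\Tot(L_0\oplus L)$, where $L_0$ and $L$ are ample line bundles.
\item[$(C)$] The complement of the zero section in $\Tot(\OO(a,-b))$, where $B=\PP^1\times\PP^1$ and $a,b>0$.
\item[$(D)$] The hypersurface
$$
\{u_0y_1-u_1y_0=w^j\}\subseteq \Tot\big(L_0\oplus L_0^{j}(-1)^{\oplus 2}\big),
$$
where $B=B'\times\PP^1$, the line bundle $L_0$ is ample, and $j\ge2$.
Here $[u_0:u_1]\in\PP^1$, the twist is by $\OO_{\PP^1}(-1)$, and $(w,y_0,y_1)$ are the fiber coordinates.
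\end{enumerate}
\end{thm}

The first application extends the classification of \cite{CP91} to singular threefolds.

\begin{thm}\label{thm-three}
Let $X$ be a rationally connected normal projective threefold.
Then $\T_X$ is nef if and only if it is globally generated, if and only if $X$ is one of the following.
\begin{enumerate}
\item[$(a)$] $\PP^3$, a smooth quadric, $\PP^1\times\PP^2$, $(\PP^1)^3$, or $\PP(\T_{\PP^2})$.
\item[$(b)$] $\PP(1,1,1,a)$ with $a\ge2$, or $\PP(1,1,a,b)$ with $\gcd(a,b)\ge2$.
\item[$(c)$] The cone over $(\PP^1\times\PP^1,\OO(a,b))$ with $a,b\ge1$.
\item[$(d)$] The $\PP(1,1,a)$-bundle over $\PP^1$ obtained from the projective completion of $\Tot(\OO_{\PP^1\times\PP^1}(a,b))$ by contracting the section at infinity onto the second factor, with $a\ge2$ and $b\ge0$.
\item[$(e)$] The join of two rational normal curves of degrees $a,b\ge2$ which span disjoint linear spaces.
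\item[$(f)$] The hypersurface
$$
X_{a,j}=\{u_0y_1-u_1y_0=w^j\}\subseteq\PP(1,1,a,ja-1,ja-1)
$$
with $a,j\ge2$, in the coordinates $[u_0:u_1:w:y_0:y_1]$.
\end{enumerate}
\end{thm}

The varieties in $(b)$--$(e)$ are toric.
Those in $(f)$ are not, since their Cox rings are not polynomial rings.
The same equation occurs in the description of affine $\mathrm{SL}_2$-embeddings in \cite{BH08}.

None of these results uses the smooth Campana--Peternell conjecture, except for item $(a)$.
Together with \cite[Corollary 37.2]{Hom26} and \cite{DPS94}, which handle sm'ooth $X$, Theorem \ref{thm-main} gives the second application.

\begin{cor}\label{cor}
A rationally connected normal projective variety with nef tangent sheaf and at most one-dimensional singular locus is spherical, and its regular locus is homogeneous.
\end{cor}

The singular locus itself supplies the vector fields in our proof.
Sections of $\T_X$ along rational curves induce vector fields on the space of stable maps.
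Among the rational curves of least degree joining $X_{\reg}$ to $X_{\sing}$, we take a minimal family preserved by these vector fields.
If finitely many members pass through each smooth point, then the tangent bundle of the parameter space is a quotient of the pullback of $\T_X|_{X_{\sing}}$.
Nef sheaves on points and rational curves are globally generated, so the parameter space is homogeneous unless $X_{\sing}$ is elliptic.
In the remaining case the members sweep out planes.

Section \ref{sec-pre} collects facts on vector fields and homogeneous varieties, and Section \ref{sec-curves} constructs the minimal family.
The two cases are treated in Sections \ref{sec-zero} and \ref{sec-one}.
Section \ref{sec-app} completes the proofs and classifies threefolds.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation and conventions}

The ground field is $\mathbb{C}$, and $\T_X$ is the sheaf of derivations of $\OO_X$.
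A coherent sheaf is \emph{nef} if its pullback to every smooth projective curve is, modulo torsion, a nef vector bundle.
A \emph{flag variety} is a projective variety homogeneous under a connected linear algebraic group.
A normal variety is \emph{spherical} if a reductive group acts on it with an open orbit of a Borel subgroup.

We write $\Tot(E)$ for the total space of a vector bundle $E$.
For $L$ ample on $B$, the \emph{cone} over $(B,L)$ is the normal projective variety obtained by adding one point to $\Tot(L)$.

A \emph{small compactification} of $V$ is a normal projective variety $\overline V\supseteq V$ whose boundary has codimension at least two.
If one exists, then $V$ has only constant regular functions, and any two points of $V$ lie on a complete irreducible curve.
Moreover, $\overline V=\operatorname{Proj}\bigoplus_m H^0(V,H^m)$ for $H$ ample on $\overline V$.
Hence every action of a connected linear group on $V$ extends to $\overline V$, because a power of $H|_V$ can be linearized.

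Derivations integrate to local analytic flows \cite{Kau65}.
They therefore preserve irreducible components and singular loci, and they lift to normalizations (see also \cite{Sei66}).
We often use that a $\PP^1$-bundle over a smooth projective curve has at most one curve of negative self-intersection, and that such a curve is a section.

\subsection{Nef sheaves and vector fields}

\begin{lem}\label{lem-nef}
Let $\mathcal{E}$ be a nef sheaf on a projective variety $Y$.
\begin{enumerate}
\item[$(1)$] Let $\mathcal{E}\to\mathcal{F}$ be a generically surjective map to a vector bundle. If $\det\mathcal{F}\equiv0$, then this map is surjective.
\item[$(2)$] Let $p\colon C\to T$ be a family of nodal curves of genus zero, and let $f\colon C\to Y$ be a morphism. Then $p^*p_*f^*\mathcal{E}\to f^*\mathcal{E}$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) (cf.\ \cite[Section 2.3]{IMZ23}).
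Pull back to a smooth curve whose image contains a given point and a general point.
The image of $\mathcal{E}$ is then a nef subsheaf of full rank in a bundle of degree zero.
Thus it is the whole bundle.

(2).
Put $\mathcal{E}'=f^*\mathcal{E}$.
Its restriction to a component of a fiber $C_t$ is globally generated.
As $C_t$ is a tree, a section on one component extends to a collection of sections on all components which agree in the fibers of $\mathcal{E}'$ at the nodes.
The sheaf of such collections is a quotient of $\mathcal{E}'|_{C_t}$ by a subsheaf of finite length.
Hence $\mathcal{E}'|_{C_t}$ is globally generated, and its $H^1$ vanishes.

Top cohomology commutes with base change, so $R^1p_*\mathcal{E}'=0$.
Locally over $T$, the sheaf $\mathfrak{m}_t\mathcal{E}'$ is a quotient of a sum of copies of $\mathcal{E}'$.
So $R^1p_*(\mathfrak{m}_t\mathcal{E}')=0$, and sections extend from $C_t$ to a neighborhood.
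\end{proof}

We use the following form of functorial resolution \cite[Chapter 3]{Kol07}, \cite[Corollary 4.7]{GKK10}.
Its use for transferring positivity from $\T_X$ to a resolution is taken from \cite[Section 5]{IMZ23}.

\begin{lem}\label{lem-res}
Every normal projective variety $X$ has a resolution $\pi\colon Y\to X$, isomorphic over $X_{\reg}$, with the following properties.
The set $E=\pi^{-1}(X_{\sing})$ is a simple normal crossing divisor supporting a $\pi$-ample divisor.
Local vector fields on $X$ lift to sections of $\T_Y(-\log E)$.
\end{lem}

From now until the end of Section \ref{sec-one}, the variety $X$ is as in Theorem \ref{thm-main}.
We put
$$
n=\dim X,\qquad U=X_{\reg},\qquad Z=X_{\sing}.
$$
A point $z\in Z$ is \emph{stationary} if all local vector fields vanish at $z$.
If $z$ is not stationary, a flow splits off a disc from the germ $(X,z)$.
Then $Z$ is a smooth curve at $z$, and the values of vector fields at $z$ span exactly $T_zZ$.

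\begin{lem}\label{lem-irr}
Let $U'\to U$ be a connected finite \'etale cover, and let $q$ be the irregularity of a smooth projective model of $U'$.
Then $q\le1$.
If $q=1$, then $Z$ has no stationary point and is a disjoint union of elliptic curves.
\end{lem}

\begin{proof}
Let $X'$ be the normalization of $X$ in $U'$, and let $Y'\to X'$ be as in Lemma \ref{lem-res}.
Local vector fields on $X$ lift to $X'$ by normality, hence to $Y'$.
Let $\alpha\neq0$ be a holomorphic one-form on $Y'$.
For a local vector field $\xi$ on $X$, the function $\alpha(\xi)$ descends to $X'$.
Fix $z'\in X'$ over $z\in Z$.
By Lemma \ref{lem-nef} (1), the functional $\xi\mapsto\alpha(\xi)(z')$ on $\T_{X,z}$ is nonzero.

Suppose that $\xi(z)=0$.
Then the flow of $\xi$ acts on the fiber $Y'_{z'}$ and lifts to an ample line bundle on it.
So it has a fixed point there, and $\alpha(\xi)(z')=0$.

It follows that no point of $Z$ is stationary and that $H^0(Y',\Omega^1)\to T_z^*Z$ is injective.
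Moreover, $\alpha$ trivializes the pullback of $\Omega^1_Z$ to the preimage of $Z$ in $X'$.
Thus every component of $Z$ has genus one.
\end{proof}

\begin{lem}\label{lem-exist}
Some rational curve in $X$ meets both $U$ and $Z$.
\end{lem}

\begin{proof}
Take $\pi\colon Y\to X$ as in Lemma \ref{lem-res}.
The map $\pi^*\T_X\to\T_Y$ shows that $\T_Y$ is nef on every curve not contained in $E$.
By \cite[Corollary 4.7]{Iwa22}, such a manifold has a smooth morphism $\varphi\colon Y\to A$ with rationally connected fibers onto an \'etale quotient of an abelian variety.

By Lemma \ref{lem-nef} (1), the map $\pi^*\T_X\to\varphi^*\T_A$ is surjective.
The lifted vector fields thus span the normal directions to each fiber.
Since their flows preserve $E$, no fiber lies in $E$.
A fiber which meets $E$ therefore contains a rational curve joining $E$ to its complement.
\end{proof}

\subsection{Preliminary results}

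If $\sigma$ is a section of a $\PP^1$-bundle $P\to V$, then $P\setminus\sigma$ is a torsor under the line bundle $L=\OO_\sigma(-\sigma)$.

\begin{lem}\label{lem-bary}
Let $H$ be a line bundle on $P$ of relative degree $d>0$ which has a section without zeros on $\sigma$.
Then $P\setminus\sigma\cong\Tot(L)$, and $H$ restricts to $L^d$ on the zero section.
\end{lem}

\begin{proof}
The barycenter of the $d$ zeros in each affine fiber is a section of the torsor.
Write $H=\OO(d\sigma)\otimes A$ with $A$ pulled back from $V$.
Since $H|_\sigma$ is trivial, we have $A\cong L^d$.
\end{proof}

The next statement goes back to \cite{HO80}. We prove the version that we need.

\begin{lem}\label{lem-cone}
Let a connected linear group $G$ act on a normal projective variety of dimension at least two, with an open orbit $M$ whose complement is finite and nonempty.
Then $M\cong\Tot(L_0)$ for an ample line bundle $L_0$ on a flag variety $B$, and $M\to B$ is $G$-equivariant.
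\end{lem}

\begin{proof}
Take an equivariant log resolution $W\supseteq M$ on which the ideal of the boundary becomes $\OO_W(-E')$.
Put $E=E'_{\mathrm{red}}$.
Let $H$ be the pullback of a very ample divisor such that $H-E'$ is nef.
Some extremal ray $R$ of $\overline{\mathrm{NE}}(W)$ has $E'\cdot R>0$, and hence $H\cdot R>0$.

The ray $R$ is a limit of rays spanned by irreducible curves, and these curves eventually meet $M$.
On such curves the components of $E$ have nonnegative degree.
So does $-(K_W+E)$, because $\operatorname{Lie}G$ generates $\T_W(-\log E)$ over $M$.
Therefore $K_W\cdot R<0$.

Let $g\colon W\to B$ be the contraction of $R$. It is equivariant.
Every contracted curve meets $E$ and is not contained in $E$, so the fibers have dimension at most one.
Translates of a contracted curve cover $M$.
Hence all fibers are curves and meet $M$.
Thus $B$ is a flag variety and $g$ is a $\PP^1$-bundle.

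On the ruled surface over a general curve of $B$, the components of $E$ are contracted by $H$, so they are negative curves.
Therefore $E$ is a section.
Lemma \ref{lem-bary} finishes the proof.
\end{proof}

\begin{lem}\label{lem-toric}
Let $B$ be a flag variety of positive dimension.
Let $V=\Tot(L_0)\times_BV'$, where $L_0$ is a line bundle and $V'$ is a line bundle or a principal $\Gm$-bundle over $B$.
Suppose that $V$ has a small compactification $\overline V$ with boundary of dimension at most one.
Then the boundary points of the closure of $\{0\}\times V'_b$ do not depend on $b\in B$.
\end{lem}

\begin{proof}
Write $B=G/P$ with $G$ semisimple and simply connected.
The group $G\times\Gm^2$ acts on $\overline V$.
The normalization $S$ of the closure of $V_b$ is a toric surface, and $S\setminus V_b$ is a union of curves since $V_b$ is affine.
The image of such a curve is a component of $\overline V\setminus V$, so it is $G$-stable.
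The torus acts nontrivially on it and commutes with $G$.
Hence $G$ acts trivially on it.
In particular, the points in question are fixed by $G$.
\end{proof}

\begin{lem}\label{lem-fix}
Let $V\to B$ be a locally trivial fibration in affine spaces over a flag variety, and suppose that it has a section.
Then every automorphism $\gamma$ of $V$ of finite order has a fixed point.
Consequently, every finite \'etale morphism from $V$ onto a variety is an isomorphism.
\end{lem}

\begin{proof}
The composite $B\to V\xrightarrow{\gamma}V\to B$ is an isomorphism on integral cohomology, so it is an automorphism of $B$.
It permutes the Schubert classes, since they are the primitive generators of the cones of effective cycles.
The Lefschetz number of $\gamma$ is thus positive.
As $\gamma$ has finite order, this number is the Euler characteristic of its fixed locus.
The last assertion follows because $V$ is simply connected.
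\end{proof}

\section{Rational curves through the singular locus}\label{sec-curves}

Fix a very ample divisor $H$ on $X$.
Let $d$ be the least $H$-degree of a rational curve meeting both $U$ and $Z$; it exists by Lemma \ref{lem-exist}.
We work in the stack $\overline{\mathcal{M}}_{0,1}(X,d)$ of one-pointed stable maps of genus zero and degree $d$.
Its coarse space is projective \cite{FP97}.

Let $N$ be the locus of maps whose image meets $U$ and whose marked point goes to $Z$.
Some component of such a map meets both $U$ and $Z$.
By minimality and stability, the domain is then $\PP^1$ and the map is birational onto its image.
Thus $N$ is a quasi-projective scheme with a universal $\PP^1$-bundle.
Each map in the boundary of $N$ has its image in $Z$, and only finitely many points of $N$ have a given image.

We need the following form of bend-and-break \cite{Mor79}.

\begin{lem}\label{lem-bb}
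Let $\Gamma\to N$ be a nonconstant morphism from a smooth projective curve.
Then the evaluation map contracts at most one section of the induced ruled surface.
\end{lem}

\begin{proof}
The image in $X$ is a surface, so contracted curves have negative self-intersection.
\end{proof}

Let $T$ be an affine \'etale chart of $\overline{\mathcal{M}}_{0,1}(X,d)$, with universal curve $p\colon C_T\to T$ and evaluation map $f\colon C_T\to X$.
A section $\eta\in H^0(C_T,f^*\T_X)$ deforms $f$ to a map $C_T[\varepsilon]\to X$, where $\varepsilon^2=0$.
This is a family of stable maps over $T[\varepsilon]$.
The universal property therefore gives a derivation $\delta_\eta$ on $T$ and a lift $\widehat\delta_\eta$ to $C_T$, tangent to the marked section, such that
\begin{equation}\label{eq-delta}
df(\widehat\delta_\eta)=\eta.
\end{equation}
The construction is $\OO_T$-linear and compatible with \'etale base change.
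By Lemma \ref{lem-nef} (2), the sections $\eta$ generate $f^*\T_X$.
By \eqref{eq-delta}, the flow of $\widehat\delta_\eta$ preserves $f^{-1}(Z)$.
Hence the flow of $\delta_\eta$ preserves $N$ and its boundary.

Call a closed subset of $N$ \emph{invariant} if all these flows preserve it.
We fix a minimal nonempty invariant closed subset $M\subseteq N$, with its reduced structure.
Let $p\colon C\to M$ be its universal curve, $\sigma$ the marked section, and $f\colon C\to X$ the evaluation map.
Put
$$
e=f\circ\sigma,\qquad Z_1=\overline{e(M)},\qquad C^\circ=f^{-1}(U),\qquad D=(C\setminus C^\circ)_{\mathrm{red}}.
$$

\begin{prop}\label{prop-family}
The following statements hold.
\begin{enumerate}
\item[$(1)$] $M$ is smooth and irreducible, and $D\to M$ is finite \'etale, say of degree $s$.
\item[$(2)$] Either $e$ is constant with stationary value, or $e$ is a smooth map to the curve of non-stationary points of $Z$. The same holds for $f\circ\sigma'$, for any section $\sigma'\subseteq D$.
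\item[$(3)$] The map $f\colon C^\circ\to U$ is smooth and projective, and $(f,ep)\colon C^\circ\to U\times Z_1$ is finite. In particular, the relative dimension $r$ of $C^\circ\to U$ is $0$ or $1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1). The irreducible components and the singular locus of $M$ are invariant.
So is the proper closed subset over which the finite map $D\to M$ is not \'etale.
Minimality gives the assertion.

(2). By \eqref{eq-delta}, the vectors $de(\delta_\eta)$ span all values of local vector fields on $X$.
Also, the preimage of any stationary point is invariant, so it is empty or equal to $M$.
This proves the assertion for $e$.
The argument applies to $\sigma'$, since $\widehat\delta_\eta$ is tangent to $D$.

(3). Smoothness follows from \eqref{eq-delta}.
Properness holds because maps in the boundary of $M$ do not meet $U$.
A curve in a fiber of $(f,ep)$ would contradict Lemma \ref{lem-bb}.
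\end{proof}

The following lemma is the source of homogeneity.

\begin{lem}\label{lem-desc}
\ 
\begin{enumerate}
\item[$(1)$] Let $q\colon M\to V$ be a smooth morphism to a smooth variety. Suppose that $qp$ is locally constant on the fibers of $C^\circ\to U$. Then there is a surjection $e^*\T_X\to q^*\T_V$ which sends $\sigma^*\eta$ to $dq(\delta_\eta)$.
\item[$(2)$] If $r=0$, the inverse of $df$ on $C^\circ$ extends to a map $f^*\T_X\to\T_C(-\log D)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). On $C^\circ$, the differential of $qp$ factors through a surjection $f^*\T_X\to p^*q^*\T_V$.
This sends the generator $\eta$ to the regular section $p^*dq(\delta_\eta)$.
Hence it extends to $C$, and the sections $dq(\delta_\eta)$ generate $q^*\T_V$.
Now restrict to $\sigma$.

(2). The inverse of $df$ sends the generator $\eta$ to $\widehat\delta_\eta$.
\end{proof}

Let $C^\circ\to\wU\to U$ be the Stein factorization, so that $\wU\to U$ is finite \'etale.
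The normalization $\wX$ of $X$ in $\wU$ is a small compactification of $\wU$, with boundary of dimension at most one.

\section{Finitely many curves through a point}\label{sec-zero}

Throughout this section $r=0$.
Thus $\wU=C^\circ$ and $\dim M=n-1$, and Lemma \ref{lem-desc} gives a surjection
\begin{equation}\label{eq-gen}
e^*\T_X\longrightarrow\T_M.
\end{equation}

\subsection{The elliptic case}

\begin{prop}\label{prop-ell}
If $Z_1$ is a non-rational curve, then Theorem \ref{thm-main} $(2)$ holds.
\end{prop}

\begin{proof}
By Lemma \ref{lem-irr}, the locus $Z$ is a disjoint union of elliptic curves.
So $M$ has no boundary, and it is projective.

Suppose that $D$ has a component $D'\ne\sigma$.
By Lemma \ref{lem-bb}, the map $(ep,f)\colon D'\to Z\times Z$ is finite.
Since $\dim D'=n-1\ge2$, the irregularity of $D'$ is at least two.
This contradicts Lemma \ref{lem-irr} for the cover $C^\circ\times_MD'$.
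Hence $D=\sigma$.

Let $M\to Z'\to Z_1$ be the Stein factorization of the smooth map $e$.
Let $F$ be a fiber of $M\to Z'$, lying over $z\in Z_1$.
By Lemma \ref{lem-bary}, the line bundle $L=\OO_\sigma(-\sigma)$ is ample on $F$, and $\wU\cong\Tot(L)$ locally over $Z'$.
By \eqref{eq-gen}, the vector fields vanishing at $z$ generate $\T_F$.
They lift to $L|_F$ by Lemma \ref{lem-desc} (2).
Thus $F$ is a flag variety.

Flag varieties are rigid, so $(M,L)$ is analytically locally trivial over $Z'$.
The variety $\wX$ is obtained from $C$ by contracting $\sigma$ onto $Z'$.
It is therefore a bundle of cones over $Z'$.

The fibers of $\wU\to Z'$ are simply connected.
So the Galois closure of $\wU\to U$ is obtained by an \'etale base change $Z''\to Z'$.
The Galois group acts on $Z''$, and it does so freely by Lemma \ref{lem-fix}.
Taking the quotient gives the required bundle structure on $X$.
\end{proof}

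\subsection{Homogeneity of the parameter space}

In the rest of this section, $Z_1$ is a point or a rational curve.

\begin{prop}\label{prop-M}
There is a flag variety $B$ of positive dimension such that $M=B$ or $M=\Tot(L_0)$, with $L_0$ ample on $B$.
If $e$ is nonconstant, then $Z_1\cong\PP^1$ is a connected component of $Z$, we have $B=B'\times Z_1$, and $e$ is the projection.
\end{prop}

\begin{proof}
Let $\overline M$ be the normalization of the closure of $M$ in the coarse moduli space.
The pullback of $\T_X$ to the normalization of $Z_1$ is globally generated.
By \eqref{eq-gen}, its sections give vector fields generating $\T_M$.

We claim that these extend to $\overline M$ and are tangent to its boundary.
On a chart $T$, the derivations $\delta_\eta$ preserve the closure of $M$ and lift to its normalization $T'$.
They are tangent to the boundary of $T'$.
The sections $\sigma^*\eta$ generate $e^*\T_X$ on $T'$, so each of our vector fields is an $\OO_{T'}$-linear combination of the $\delta_\eta$.
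The maps $T'\to\overline M$ are quasi-finite and cover the normal variety $\overline M$.
The claim follows.

Hence the identity component $G$ of the stabilizer of the boundary in $\Aut^0(\overline M)$ is transitive on $M$.
By Lemma \ref{lem-irr}, a resolution of $\overline M$ has irregularity zero, so $G$ is linear.

We now use Blanchard's lemma \cite[Proposition 4.2.1]{BSU13}: an action of a connected group descends along a proper morphism $g$ with $g_*\OO=\OO$.
The cycle map from $\overline M$ to the Chow variety of $X$ is quasi-finite on $M$.
The boundary of $\overline M$ is the preimage of the finite set of cycles of degree $d$ supported on $Z$.
So the Stein factorization of the cycle map is a normal projective $G$-variety containing $M$ with finite complement.
If this complement is nonempty, then $\dim Z=1$ and $\dim M\ge2$.
Lemma \ref{lem-cone} gives the first assertion.

Suppose that $e$ is nonconstant.
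Since $M$ has only constant functions, it surjects onto the Stein factorization of $\overline M\to Z_1$.
By Proposition \ref{prop-family} (2), the curve $Z_1$ has no stationary point.
So it is a smooth connected component of $Z$.
The finite part of the Stein factorization is \'etale, hence trivial.
Thus $G$ acts transitively on $Z_1\cong\PP^1$.

The radical $R$ of $G$ acts trivially on $B$ and on $Z_1$.
If $M\ne B$, a semisimple Levi subgroup of $G$ fixes a point in the affine space of sections of $M\to B$.
Since $G$ is transitive on $M$, it follows that $R$ is transitive on each fiber of $M\to B$.
Therefore $e$ factors through an equivariant map $B\to\PP^1$.
Such a map is the projection onto a factor.
\end{proof}

In particular, $M$ is simply connected, and $D$ is a disjoint union of $s$ sections.
We have $s\le2$, since otherwise $\wU$ would have a nonconstant function.
Every line bundle on $M$ is pulled back from $B$.

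\subsection{Curves with two boundary points}

\begin{prop}\label{prop-two}
If $s=2$, then $U$ is of type $(C)$.
\end{prop}

\begin{proof}
Now $\wU\to M$ is a principal $\Gm$-bundle.
Let $e_1,e_2\colon M\to Z$ be the two endpoint maps.
If $M\neq B$, then both are constant on the zero section by Lemma \ref{lem-toric}, contradicting Lemma \ref{lem-bb}.
So $M=B$, and $(e_1,e_2)$ is finite by Lemma \ref{lem-bb}.

This forces $\dim Z=1$, hence $n=3$ and $B=\PP^1\times\PP^1$.
By Proposition \ref{prop-family} (2), each $e_i$ is a projection followed by an embedding.
Both sections are contracted along rulings, so $\wU$ is of type $(C)$.

The universal cover $\widehat U$ of $U$ is therefore the complement of the two coordinate lines $\ell_1,\ell_2$ of equal weights in some $\PP(a,a,b,b)$, with $a,b$ coprime.
Each $\ell_i$ maps injectively to $X$.
A deck transformation is induced by a graded automorphism of the coordinate ring preserving $\ell_1\cup\ell_2$, and such an automorphism is linear.
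If it exchanged the two lines, any eigenvector would give a fixed point in $\widehat U$.
So it fixes each $\ell_i$ pointwise.
It thus lies in the structure group of $\widehat U\to B$, and $U$ is again of type $(C)$.
\end{proof}

\subsection{Curves with one boundary point}

Let $s=1$.
Then $\wU\to M$ is a torsor under a line bundle $L$ pulled back from $B$.
We denote its class by $\tau\in H^1(M,L)$.

\begin{prop}\label{prop-onept}
The variety $\wU$ is of type $(A)$, $(B)$ or $(D)$, and $\wU=U$.
In type $(A)$, the variety $X$ is obtained from the projective completion of $\Tot(L)$ by contracting the section at infinity along $e$.
\end{prop}

\begin{proof}
Each of these types has a section over $B$.
So by Lemma \ref{lem-fix} it suffices to identify $\wU$.
Type $(A)$ will occur exactly when $M=B$, and then $f\colon C\to X$ is the stated contraction.

\smallskip
\emph{Case 1: $e$ is constant.}
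Apply Lemma \ref{lem-bary} to a hyperplane avoiding $Z_1$.
We get that $\tau=0$ and that $L$ is ample on $B$.
Thus $\wU$ is of type $(A)$ or $(B)$.

\smallskip
In the other cases, write $B=B'\times\PP^1$ and $L=L'\boxtimes\OO(c)$.

\smallskip
\emph{Case 2: $e$ is nonconstant and $M=B$.}
Here $\dim B'=n-2\ge1$, and $L'$ is ample by Lemma \ref{lem-bary}.
If $c\ge0$, then $H^1(B,L)=0$ and $\wU$ is of type $(A)$.
We suppose that $c<0$ and derive a contradiction.

By Lemma \ref{lem-desc} (2), both $\T_C$ and $\T_C(-\log\sigma)$ are nef on curves not contained in $\sigma$.
Let $S$ be the ruled surface over $\{b'\}\times\PP^1$.
Its normal bundle in $C$ is trivial, and $\sigma^2=-c>0$ on $S$.
Hence $S$ has no negative section, so $S\cong\PP^1\times\PP^1$ for every $b'$.

A section $\Gamma\subseteq S$ with $\Gamma^2=0$ satisfies $\Gamma\cdot\sigma=-c/2$.
The quotient of $\T_C(-\log\sigma)|_\Gamma$ by the logarithmic tangent bundle of $\Gamma$ has degree
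$$
\#(\Gamma\cap\sigma)-\Gamma\cdot\sigma .
$$
This is nonnegative, so $\sigma$ is transverse to every such $\Gamma$.
Thus $\sigma$ maps isomorphically to both factors of $S$, and $c=-2$.

Now $\tau\in H^0(B',L')\otimes H^1(\PP^1,\OO(-2))$ vanishes at some point $b'$, because $L'$ is ample.
For this $b'$ we have $S\cong\mathbb{F}_2$, a contradiction.

\smallskip
\emph{Case 3: $e$ is nonconstant and $M=\Tot(L_0)$.}
Write $L_0=L_0'\boxtimes\OO(a)$ and $d_1=H\cdot Z_1$.
A stable map in the boundary of $M$ has image $Z_1$, so
\begin{equation}\label{eq-deg}
d\ge d_1.
\end{equation}
By Lemma \ref{lem-bary}, the torsor is trivial locally over $Z_1$.
Hence $\tau$ is a finite sum $\sum_{k\ge0}\tau_kw^k$, where $w$ is the fiber coordinate of $L_0$ and
$$
\tau_k\in H^0\big(B',L'\otimes (L_0')^{-k}\big)\otimes H^1\big(\PP^1,\OO(c-ka)\big).
$$

Fix $b'\in B'$, and let $V$ be the threefold in $\wU$ lying over $b'$.
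The normalization of its closure in $\wX$ has boundary of dimension at most one.
Since $e$ is nonconstant on $\{b'\}\times\PP^1$, Lemma \ref{lem-toric} shows that $\tau(b')\ne0$.
Let $j$ be the largest index with $\tau_j(b')\ne0$, and put $m=ja-c\ge2$.
We claim that $m=2$.

The class $\tau_j(b')$ defines a nontrivial torsor under $\OO_{\PP^1}(-m)$.
Its projective completion is a ruled surface $\mathbb{F}_\epsilon$.
Let $\Sigma$ be the section at infinity, $\Gamma$ a minimal section, and $F$ a fiber.
Then $\Sigma^2=m$, and nontriviality gives
$$
\Sigma\sim\Gamma+\tfrac{m+\epsilon}{2}F,\qquad \Gamma\cdot\Sigma=\tfrac{m-\epsilon}{2}\ge1.
$$

Take a section $h$ of $H$ which does not vanish identically on $Z_1$.
Over $b'$ we have $f^*H=\OO(d\sigma)\otimes\OO_{\PP^1}(dc+d_1)$.
Locally over $\PP^1$, the restriction $h|_V$ is thus a polynomial in $w$ and in the affine coordinate $y$ of the torsor.
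It has degree $d$ in $y$, and the coefficient of $y^d$ is $h|_{Z_1}$.

Give $w$ weight $1$ and $y$ weight $j$.
By the choice of $j$, we may take transition functions which do not increase weights.
Let $\nu\ge jd$ be the highest weight occurring in $h|_V$.
The part of weight $\nu$ is $w^\nu$ times a polynomial of degree at most $d$ in $y/w^j$, and $y/w^j$ is the coordinate on $\mathbb{F}_\epsilon\setminus\Sigma$.
So this part defines an effective divisor in the class
$$
d\Sigma+(dc+d_1-\nu a)F\ \sim\ d\Gamma+\Big(d_1-d\,\tfrac{m-\epsilon}{2}-(\nu-jd)a\Big)F.
$$
The last coefficient must be nonnegative.
By \eqref{eq-deg}, it is zero, and we have $\nu=jd$ and $m-\epsilon=2$.

Our divisor thus lies in $|d\Gamma|$ and cuts out the zeros of $h|_{Z_1}$ on $\Sigma$.
These zeros move with $h$.
Therefore $\epsilon=0$ and $m=2$, as claimed.

It follows that $j=(c+2)/a$ is independent of $b'$, and that $\tau_j$ vanishes nowhere.
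For $k<j$, the group $H^1(\PP^1,\OO(c-ka))$ is zero.
Hence $L=L_0^j(-2)$, and $\tau$ is $w^j$ times the class of the Euler sequence
$$
0\longrightarrow\OO(-2)\longrightarrow\OO(-1)^{\oplus2}\longrightarrow\OO\longrightarrow0.
$$
So $\wU$ is given by the equation in $(D)$.

If $j=0$, or if $j=a=1$, then $V$ has nonconstant functions, which is impossible.
If $j=1$ and $a\ge2$, then $\wU=\Tot(L_0(-1)^{\oplus2})$ is of type $(B)$.
Otherwise it is of type $(D)$.
\end{proof}

\section{A one-parameter family of curves through a point}\label{sec-one}

In this section we prove the following statement.

\begin{prop}\label{prop-r1}
If $r=1$, then $U\cong\Tot(L\oplus L)$ for an ample line bundle $L$ on a flag variety.
\end{prop}

Assume that $r=1$.
Then $\dim M=n\ge3$, and $C^\circ\to\wU\times Z_1$ is finite and surjective.
By Proposition \ref{prop-family} (2), the curve $Z_1$ is a smooth connected component of $Z$, and $ep\colon C^\circ\to Z_1$ is smooth.
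Put $d_1=H\cdot Z_1$.

\begin{lem}\label{lem-bad}
We have $Z_1\cong\PP^1$ and $d\ge d_1$.
\end{lem}

\begin{proof}
It suffices to show that $M$ is not complete, since a stable map in its boundary has image $Z_1$.
Suppose that $M$ is complete.
For $z\in Z_1$, the curves in $e^{-1}(z)$ cover $U$, hence $X$.
So one of them contains a second point of $Z$, and $D$ has a component $D'\ne\sigma$.
As $\dim D'\ge3$, the map $(ep,f)\colon D'\to Z\times Z$ contracts a curve.
This contradicts Lemma \ref{lem-bb}.
\end{proof}

\begin{lem}\label{lem-prod}
The map $C^\circ\to\wU\times Z_1$ is an isomorphism.
\end{lem}

\begin{proof}
Let $g$ be the genus of the fibers of $\widetilde f\colon C^\circ\to\wU$.
Suppose that $g\ge1$.
We first show that the family is isotrivial over every complete curve $\Gamma\to\wU$.

For $g=1$, this holds because the $j$-invariant is regular.
For $g\ge2$, we use that $\widetilde f_*\omega^{\otimes2}$ is ample for a non-isotrivial smooth family over a complete curve, where $\omega$ is the relative canonical bundle \cite{EV90}.
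The Kodaira--Spencer map goes from the nef bundle $\T_{\wU}|_\Gamma$ to the dual of $\widetilde f_*\omega^{\otimes2}$.
So it would vanish, contradicting non-isotriviality.

Thus all fibers are isomorphic to one curve $F$.
The group of automorphisms of $F$ preserving an ample line bundle is finite.
Hence the family becomes $U'\times F$ over a finite \'etale cover $U'\to\wU$.

The pullback of $\OO_{Z_1}(1)$ defines a morphism $U'\to\operatorname{Pic}(F)$, which is constant by Lemma \ref{lem-irr}.
So this pullback has the form $A_1\boxtimes A_2$ with $\deg A_2>0$.
Its square is zero, so $A_1$ has degree zero on complete curves.
Therefore $U'\times F\to Z_1$ factors through $F$.
By smoothness, $F\to\PP^1$ is \'etale, a contradiction.
Hence $g=0$.

Let $R$ be the zero divisor of $\T_{C^\circ/\wU}\to (ep)^*\T_{Z_1}$, and suppose that it has a component $R_0$.
Then $R_0\to\wU$ is finite and surjective, so any two points of $R_0$ lie on a complete irreducible curve in $R_0$.
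Let $S\to\Gamma$ be the ruled surface obtained by pulling $\widetilde f$ back to the normalization $\Gamma$ of such a curve.

Let $\Phi$ be the class of a fiber of $S\to Z_1$.
Both $\Phi$ and $\T_{S/\Gamma}$ have square zero and positive degree on the ruling, so they are proportional.
Hence $R\cdot\Phi=0$ on $S$, and $\Gamma$ is contracted in $Z_1$.
Thus $ep$ is constant on $R_0$.

At a general point of $R_0$, the tangent space of $C^\circ$ is the sum of $\T_{R_0}$ and $\T_{C^\circ/\wU}$.
The differential of $ep$ kills both, contradicting smoothness.
So $R=0$, and each fiber of $\widetilde f$ maps isomorphically onto $Z_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-r1}]
\emph{Step 1: planes.}
For $x\in\wU$, the curves parametrized by $\{x\}\times Z_1$ form a ruled surface.
It has a contracted section $\sigma_x$ disjoint from $\sigma$.
So $H\equiv d\sigma$ on this surface, and $d_1=d\,\sigma^2$.
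By Lemma \ref{lem-bad}, we get $\sigma^2=1$.

Blowing down $\sigma_x$ gives a finite map $\phi_x\colon\PP^2\to X$ with $\phi_x^*H=\OO(d)$.
It sends the line at infinity isomorphically onto $Z_1$.
Since two curves in $\PP^2$ always meet, Proposition \ref{prop-family} (1) gives $D=\sigma$.
The curves of $M$ and their limits cover $X$, so $Z=Z_1$.

This construction works in families.
The pullback of $C^\circ\to M$ to $C^\circ=\wU\times Z_1$ has a tautological section.
It is thus a line bundle of the form $L\boxtimes\OO(-1)$.
Contracting its zero section onto $\wU$ gives $P=\Tot(L\oplus L)\to\wU$, whose fiber $P_x$ is the affine part of the above plane.
The evaluation map $P\to U$ lifts uniquely to a map $\phi\colon P\to\wU$ which is the identity on the zero section.

\smallskip
\emph{Step 2: change of origin.}
By Lemma \ref{lem-bb}, every component of $N$ has dimension at most $n$.
So $M$ is an irreducible component of $N$.
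By minimality, it meets no other component.
Hence every affine line in $P_x$ defines a member of $M$.

The lines through $v\in P_x$ therefore form the fiber of $\widetilde f$ over $\phi(v)$.
We obtain an affine isomorphism
\begin{equation}\label{eq-origin}
P_{\phi(v)}\cong P_x,\qquad 0\longmapsto v,
\end{equation}
which commutes with $\phi$ and is the identity at infinity.

In particular, $\phi$ is injective on $P_x$.
Otherwise, \eqref{eq-origin} would give a nontrivial automorphism of $\PP^2$ over $X$ which fixes the line at infinity pointwise.
It has finite order because $\phi_x$ is finite, so it is a homothety.
A line through its center would then not map birationally onto its image, although it belongs to $M$.

\smallskip
\emph{Step 3: the base.}
Choose sections $h_1,h_2$ of $H$ with no common zero on $Z$.
In each $P_x$ they cut out a scheme of length $d^2$.
Let $\beta(x)$ be the image under $\phi$ of its barycenter.
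Then $\beta\colon\wU\to\wU$ is a morphism.
By \eqref{eq-origin}, it is constant on each $\phi(P_x)$, and $\beta\circ\beta=\beta$.

The image $B$ of $\beta$ is projective, being also the image of the complete subset $\{h_1=h_2=0\}\subseteq\wU$.
By Step 2, the map $\phi\colon P|_B\to\wU$ is bijective.
It is therefore an isomorphism, and $B$ is smooth.
Lemma \ref{lem-bary}, applied to one summand of $P|_B$, shows that $L|_B$ is ample.

The map $\beta\widetilde f$ descends to a smooth morphism $q\colon M\to B$.
For fixed $z\in Z_1$, the map $b\mapsto p(b,z)$ is a section of $q$ along which $e$ is constant.
Pulling back Lemma \ref{lem-desc} (1) by this section, we see that $\T_B$ is globally generated.
By \cite{BR62}, the variety $B$ is then the product of a flag variety and an abelian variety.
The second factor is trivial by Lemma \ref{lem-irr}.
Finally, $\wU=U$ by Lemma \ref{lem-fix}.
\end{proof}

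\section{Proofs of the main theorems and the classification of threefolds}\label{sec-app}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-list}}

By Propositions \ref{prop-ell}, \ref{prop-two}, \ref{prop-onept} and \ref{prop-r1}, either Theorem \ref{thm-main} (2) holds, or $U$ is of one of the types $(A)$--$(D)$.
Actions of connected linear groups extend from $U$ to $X$.
So the following lemma completes the proof.

\begin{lem}\label{lem-hom}
Every variety of type $(A)$--$(D)$ is spherical, and its tangent bundle is generated by vector fields coming from actions of connected linear groups.
\end{lem}

\begin{proof}
Let $G$ be the simply connected cover of $\Aut^0(B)$.
In types $(A)$--$(C)$, the product of $G$ with the torus scaling the fibers acts with an open Borel orbit.
In type $(C)$, this group is transitive.
In types $(A)$ and $(B)$, we add the translations by global sections.

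In type $(D)$, the group $G\times\Gm$ acts, with $\Gm$ scaling $(w,y_0,y_1)$ by the weights $(1,j,j)$.
A maximal torus fixes a point of the open Bruhat cell of $B$.
It acts on the fiber $\Aa^2$ with the weights of $L_0$ and $L_0^j(-2)$, which are linearly independent.
So a Borel subgroup has an open orbit.

Every section $\rho$ of $L_0$ can be written as $u_0\rho_1-u_1\rho_0$ with $\rho_i\in H^0(L_0(-1))$.
Let $\lambda$ be a section of the globally generated bundle $L_0^j(-2)$.
The locally nilpotent vector fields
$$
\rho\,\partial_w+jw^{j-1}(\rho_0\partial_{y_0}+\rho_1\partial_{y_1}),\qquad
\lambda\,(u_0\partial_{y_0}+u_1\partial_{y_1})
$$
preserve the equation and span the tangent spaces of the fibers.
\end{proof}

\subsection{Threefolds with nef tangent sheaf}

\begin{proof}[Proof of Theorem \ref{thm-three}]
The smooth case is due to \cite{CP91}.
Let $X$ be singular with nef tangent sheaf, so that Theorem \ref{thm-list} applies.

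In type $(A)$, the base is $\PP^2$ or $\PP^1\times\PP^1$.
Proposition \ref{prop-onept} then gives $\PP(1,1,1,a)$, or $(c)$, or $(d)$.

In the other types, $\operatorname{Pic}(U)$ has rank one, so $U$ has only one small compactification.
It is $\PP(1,1,a,b)$ in type $(B)$, a join in type $(C)$, and $X_{a,j}$ with $a\ge1$ and $j\ge2$ in type $(D)$.
The conditions in $(b)$ and $(e)$ express that $X$ is singular along all of $X\setminus U$.

It remains to exclude $X_{1,j}$.
The variety $X_{1,2}$ is smooth.
For $j\ge3$, the variety $X_{1,j}$ has transversal singularities of type $\frac1{j-1}(1,1)$ along the line $Z=\{u_0=u_1=w=0\}$.
The normal directions at $[y_0:y_1]$ are the solutions $(u_0,u_1,w)$ of $u_0y_1=u_1y_0$.
So the blow-up of $Z$ has exceptional divisor $E\cong\mathbb{F}_1$.
Local vector fields on $X_{1,j}$ lift to this blow-up and generate $\T_E$.
Since $\T_E$ is not nef, neither is $\T_{X_{1,j}}$.

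\smallskip
Conversely, we show that $\T_X$ is globally generated in $(b)$--$(f)$.
By Lemma \ref{lem-hom}, it suffices to check this along $Z$.

$(b)$.
Let $u_i$ be the coordinates of weight one.
Consider the chart where a coordinate $y$ of weight $a\ge2$ equals $1$.
The vector fields on it are spanned by $\mu_a$-invariant monomial fields.

In such a field $m\,\partial_{u_i}$, the monomial $m$ involves some $u_k$, by the condition on the weights.
So the field is a multiple of the global field $u_k\partial_{u_i}$.
Let $y'$ be the remaining coordinate, of weight $b$, if there is one.
A field $m\,\partial_{y'}$ is a multiple of $y'\partial_{y'}$ or of some $m'(u)\partial_{y'}$, where $\deg m'$ is the least nonnegative residue of $b$ modulo $a$.
These fields are global as well.

$(c)$.
Put $B=\PP^1\times\PP^1$ and $L=\OO(a,b)$.
A derivation of degree $k$ of $\bigoplus_mH^0(B,L^m)$ is determined, up to a multiple of the Euler field, by a section of $\T_B\otimes L^k$.
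There is no such section for $k<0$.
For $k\ge0$, the map $H^0(\T_B)\otimes H^0(L^k)\to H^0(\T_B\otimes L^k)$ is surjective.
So the derivations of degree zero generate $\T_X$ at the vertex, and they are global.

$(d)$, $(e)$.
Along a singular curve, $X$ is locally $\Aa^1\times\Aa^2/\mu_k$, with $k\ge2$ and $\mu_k$ acting by scalars.
The tangent sheaf is generated by the translation of $\Aa^1$ and by $\mathfrak{gl}_2$.
So the vector fields of $\mathrm{SL}_2\times\mathrm{SL}_2\times\Gm$ generate it.

$(f)$.
Since $\mathrm{SL}_2$ is transitive on $Z$, we may work in the chart $y_1=1$.
Put $k=ja-1$, $t=y_0$ and $u=u_1$.
The chart is $\Aa^3/\mu_k$, with weights $(0,1,a)$ on $(t,u,w)$, and $u_0=w^j+tu$.
As $a,j\ge2$, both $a$ and $j$ are less than $k$.
So the invariant vector fields are generated by
$$
\partial_t,\qquad u\partial_u,\qquad w\partial_w,\qquad u^a\partial_w,\qquad w^j\partial_u .
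$$
Each of these is induced, modulo the preceding ones, by the corresponding global field in the following list:
\begin{gather*}
u_1\partial_{u_0}+y_1\partial_{y_0},\qquad
u_1\partial_{u_1}-y_0\partial_{y_0},\qquad
w\partial_w+j(u_0\partial_{u_0}+y_0\partial_{y_0}),\\
u_1^a\partial_w-ju_1^{a-1}w^{j-1}\partial_{y_0},\qquad
u_0\partial_{u_1}+y_0\partial_{y_1}.
\end{gather*}
Hence $\T_X$ is globally generated, and in particular nef.
\end{proof}

Our argument uses $\dim X_{\sing}\le1$ both to bound $r$ and to control degenerate curves.
It does not decide the general case.

\begin{prob}
Is every rationally connected normal projective variety with nef tangent sheaf spherical, with globally generated tangent sheaf?
\end{prob}

\end{document}
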